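\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\title[The JKO scheme for density-constrained chemotaxis]{A short proof of convergence for the JKO scheme in density-constrained chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb R}
\def\brho{\bar\rho}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\div{\mathrm{div}\,}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We revisit the Keller-Segel system with a maximal density constraint, with or without diffusion. Kim, Mellet and Wu showed that its JKO scheme converges to a weak solution satisfying an energy inequality. We give a short proof of this theorem, based on linear convexity and on Rellich's theorem. It uses no Wasserstein geodesics, no differentiation of the Wasserstein distance and no elliptic regularity. It applies in any bounded Lipschitz domain, and it shows that the energy inequality is an equality.
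\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and overview}
A population of cells which is attracted by its own chemical signal, and whose density cannot exceed $1$, is described by the system
\begin{equation}\label{eq:model}
\begin{cases}
\pa_t\rho-\mu\Delta\rho+\div(\rho\na\phi-\na p)=0, \qquad \phi-\Delta\phi=\rho,\\
0\leq\rho\leq1,\qquad p\geq0,\qquad p(1-\rho)=0
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, with no flux of cells through $\pa\Omega$ and with $\rho(0)=\rho_{in}$. Here $\mu\geq0$ is the diffusivity of the cells, $\phi$ is the concentration of the chemical, and $p$ is the pressure which enforces the constraint.

Kim, Mellet and Wu \cite[Theorem 1.2]{KMW} construct weak solutions of \eqref{eq:model} as limits of the scheme of Jordan, Kinderlehrer and Otto \cite{JKO}. They build on the theory of congested crowd motion of Maury, Roudneff-Chupin and Santambrogio \cite{MRS} and of M\'esz\'aros and Santambrogio \cite{MS}. These solutions and their energy inequality are the starting point for the derivation of Hele-Shaw flow with surface tension in \cite{KMW2}.

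The purpose of this paper is to give a simpler proof of that theorem. The further results of \cite{KMW} (uniqueness, the obstacle problem and the evolution of patches) are neither used nor revisited.

\subsection{Setting and notations}
Let $\Omega\subset\R^d$ be a bounded, connected open set with Lipschitz boundary and $|\Omega|>1$, and let $\Omega_T=\Omega\times(0,T)$. The admissible densities and pressures are
\begin{gather*}
K=\Big\{\rho\in L^2(\Omega)\,;\ 0\leq\rho\leq1,\ \int_\Omega\rho=1\Big\},\\
H^1_\rho=\big\{q\in H^1(\Omega)\,;\ q\geq0,\ q(1-\rho)=0\mbox{ a.e.}\big\}.
\end{gather*}
We write $W_2$ for the Wasserstein distance associated with the cost $|x-y|^2$, and $\|\cdot\|_*$ for the norm of the dual space $H^1(\Omega)^*$.

Fix $\alpha,\beta\geq0$ with $\alpha+\beta>0$. For $g\in L^2(\Omega)$, let $Gg$ be the variational solution of
$$
\phi-\Delta\phi=g\ \mbox{ in }\Omega,\qquad \alpha\phi+\beta\na\phi\cdot n=0\ \mbox{ on }\pa\Omega .
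$$
The bilinear form of this problem is $\int_\Omega(\phi\zeta+\na\phi\cdot\na\zeta)+\frac\alpha\beta\int_{\pa\Omega}\phi\zeta$ on $H^1(\Omega)$. When $\beta=0$, the boundary term is omitted and the space is $H^1_0(\Omega)$. The form is symmetric and dominates the squared $H^1$ norm, so
\begin{equation}\label{eq:G}
\int_\Omega g\,G\tilde g=\int_\Omega \tilde g\,Gg,\qquad \int_\Omega g\,Gg\geq0,\qquad \|Gg\|_{H^1}\leq\|g\|_* .
\end{equation}
These are the only properties of $G$ that we need. In particular $\|G\rho\|_{H^1}\leq\|\rho\|_{L^2}\leq1$ for $\rho\in K$.

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:model} consists of a curve $\rho:[0,\infty)\to K$, which is $\frac12$-H\"older continuous for $W_2$, and a function $p\in L^2_{loc}([0,\infty);H^1(\Omega))$, with $p\geq0$ and $p(1-\rho)=0$ a.e., for which the following holds. There is a vector field $v$ with $\int_0^\infty\!\int_\Omega\rho|v|^2<\infty$ such that, with $\phi=G\rho$,
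\begin{gather}
\int_\Omega\rho_{in}\,\zeta(\cdot,0)+\int_0^\infty\!\!\int_\Omega\big(\rho\,\pa_t\zeta+\rho v\cdot\na\zeta\big)=0,\label{eq:weak1}\\
\int_0^\infty\!\!\int_\Omega\big(\rho v\cdot\xi-\rho\na\phi\cdot\xi-(\mu\rho+p)\,\div\xi\big)=0\label{eq:weak2}
\end{gather}
for all $\zeta\in C_c^\infty(\overline\Omega\times[0,\infty))$ and all $\xi\in C_c^\infty(\overline\Omega\times(0,\infty);\R^d)$ with $\xi\cdot n=0$ on $\pa\Omega$.
\end{definition}

This is \cite[Definition 1.1]{KMW}. The integrability conditions on $\rho$ and $p$ are written there on $(0,\infty)$, but have to be read locally in time: no curve in $K$ belongs to $L^1(0,\infty;L^\infty(\Omega))$.

\subsection{The JKO scheme}
The free energy is
$$
J(\rho)=\mu\int_\Omega\rho\log\rho-\frac12\int_\Omega\rho\,G\rho .
$$
Given $\tau>0$ and $\rho^0=\rho_{in}\in K$, choose any
\begin{equation}\label{eq:JKO}
\rho^n\in\mathrm{argmin}\Big\{\frac1{2\tau}W_2^2(\sigma,\rho^{n-1})+J(\sigma)\,;\ \sigma\in K\Big\},\qquad n\geq1 .
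\end{equation}
Let $S^n$ be the optimal transport map from $\rho^n$ to $\rho^{n-1}$, and set $v^n(x)=(x-S^n(x))/\tau$ and $\phi^n=G\rho^n$. The discrete pressure is defined by
\begin{equation}\label{eq:pn}
p^n\in H^1_{\rho^n},\qquad \rho^nv^n=\rho^n\na\phi^n-\mu\na\rho^n-\na p^n .
\end{equation}
Throughout, $\mu\na\rho$ stands for $\na(\mu\rho)$, which is zero when $\mu=0$. We prove in Section \ref{sec:min} that $\rho^n$ exists and determines a unique $p^n$.

We denote by $\rho^\tau,p^\tau,v^\tau,\phi^\tau$ the functions equal to $\rho^n,p^n,v^n,\phi^n$ on the time interval $[(n-1)\tau,n\tau)$, and we set $E^\tau=\rho^\tau v^\tau$.

\subsection{Main result}

\begin{theorem}\label{thm:conv}
Let $\mu\geq0$ and $\rho_{in}\in K$. Every sequence $\tau_k\to0$ has a subsequence along which, for all $T>0$,
$$
\sup_{t\in[0,T]}W_2(\rho^{\tau_k}(t),\rho(t))\to0,\qquad p^{\tau_k}\rightharpoonup p\ \mbox{ in }L^2(0,T;H^1(\Omega)),
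$$
where $(\rho,p)$ is a weak solution of \eqref{eq:model}. Moreover,
\begin{equation}\label{eq:energy}
J(\rho(t))+\int_0^t\!\!\int_\Omega\rho|v|^2=J(\rho_{in})\qquad\mbox{for all }t>0 .
\end{equation}
\end{theorem}

Theorem 1.2 of \cite{KMW} is this statement for smooth $\Omega$, with $\leq$ in \eqref{eq:energy}. Our proof has three parts, which we now compare with earlier work.

\begin{enumerate}
\item \emph{The discrete pressure.} In \cite{MRS,KMW} one differentiates the functional at a minimizer. This requires the stability of Kantorovich potentials, a further approximation when they are not unique (see \cite[Lemma 3.1 and Remark 3.2]{MRS}) and, when $\mu>0$, a proof that $\rho^n>0$ and $\log\rho^n\in L^1$. We use a saddle point instead, which reduces \eqref{eq:JKO} to a minimization in one real variable. The idea of obtaining the pressure by convex duality is taken from Jacobs, Kim and Tong \cite{JKT1,JKT2}, who solve a dual problem and differentiate the $c$-transform. Here the minimax theorem replaces both of these steps.

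\item \emph{The limit $\tau\to0$.} The proof in \cite{KMW} involves a second interpolation along geodesics, a bound on the density along these geodesics, an inequality between the $H^{-1}$ and $W_2$ distances, and Calder\'on-Zygmund estimates. For the relation $p(1-\rho)=0$, it refers to a separate argument of \cite{MRS}. We replace all of this with one observation: by compactness, the identity map from $(K,W_2)$ to $H^1(\Omega)^*$ is uniformly continuous. Both nonlinear terms then become products of a weakly and a strongly convergent sequence. Such pairings are familiar from the Aubin-Lions theory (see \cite{Moussa} and \cite[Appendix B]{DET}). Since geodesics do not appear, it does not matter that they may leave a nonconvex domain.

\item \emph{The energy.} Passing to the limit in the discrete energy estimate, as in \cite{KMW}, gives the inequality only with a factor $\frac12$ in front of the dissipation. To obtain the full constant, we apply to the limit equation the difference quotient argument of Alt and Luckhaus \cite{AL}. The pressure fits into this argument because $\rho(t)$ maximizes $\sigma\mapsto\int_\Omega p(t)\sigma$ on $K$, a known remark in crowd motion (see \cite[Section 1.1]{MS}).
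\end{enumerate}

\begin{remark}
The conditions that $\Omega$ be connected and $|\Omega|>1$ are implicit in \cite{KMW}. On a fully saturated component, \eqref{eq:pn} allows one to add any positive constant to $p^n$, so the pressures need not converge. If $|\Omega|<1$, then $K$ is empty. If $|\Omega|=1$, then $\rho^n\equiv1$ and $v^n=0$, and the theorem is trivial with the choice $p^n=G1\geq0$.
\end{remark}

\section{The minimization problem}\label{sec:min}
Apart from basic facts on Sobolev spaces and convex functions, we rely on three classical theorems. Fix $x_0\in\Omega$, and let $Y$ be the set of functions on $\overline\Omega$ which vanish at $x_0$ and have Lipschitz constant at most $\mathrm{diam}\,\Omega$. It is a compact convex subset of $C(\overline\Omega)$. For $\psi\in Y$, let $\psi^c(y)=\min_{x\in\overline\Omega}\{\frac12|x-y|^2-\psi(x)\}$.

\begin{itemize}
\item[(A)] The distance $W_2$ metrizes the weak convergence of probability measures on $\overline\Omega$ \cite[Chapter 5]{OTAM}.

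\item[(B)] (Kantorovich, Brenier; see \cite[Chapter 1]{OTAM}.) For $\rho,\brho\in K$, the optimal plan is unique and is induced by a map $S$ with $S\#\rho=\brho$. Furthermore,
$$
\frac12W_2^2(\rho,\brho)=\max_{\psi\in Y}\int_\Omega(\psi\rho+\psi^c\brho),
$$
and every maximizer satisfies $\na\psi(x)=x-S(x)$ a.e. in $\{\rho>0\}$. (Indeed, for almost every such $x$, the minimum defining $\psi^c(S(x))$ is attained at $x$.)

\item[(C)] (Minimax theorem \cite{Sion}.) Let $L$ be a real function on the product of two nonempty compact convex subsets of Hausdorff topological vector spaces. If $L$ is convex and lower semicontinuous in the first variable, and concave and upper semicontinuous in the second, then $\min_\sigma\max_\psi L(\sigma,\psi)=\max_\psi\min_\sigma L(\sigma,\psi)$.
\end{itemize}

We often use the fact that the gradient of an $H^1$ function vanishes a.e. on each of its level sets.

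\subsection{Compactness and existence of a minimizer}

\begin{lemma}\label{lem:K}
The space $(K,W_2)$ is compact, and the identity map from $(K,W_2)$ to $H^1(\Omega)^*$ is uniformly continuous. The functional $J$ is bounded and lower semicontinuous on $(K,W_2)$. In particular, \eqref{eq:JKO} has a solution.
\end{lemma}

\begin{proof}
The set $K$ is bounded, closed and convex in $L^2(\Omega)$, so any sequence in $K$ has a subsequence converging weakly in $L^2(\Omega)$ to an element of $K$. This subsequence converges for $W_2$ by (A). It also converges for $\|\cdot\|_*$, since the embedding $L^2(\Omega)\subset H^1(\Omega)^*$ is the adjoint of Rellich's compact embedding. Hence $(K,W_2)$ is compact, and $W_2$ convergence in $K$ implies the other two convergences. The identity map is thus continuous on a compact space, and therefore uniformly continuous.

Both terms of $J$ are bounded on $K$. The entropy is convex and continuous for the $L^2$ norm, hence weakly lower semicontinuous. The interaction term is continuous for $\|\cdot\|_*$ by \eqref{eq:G}.
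\end{proof}

\subsection{The pressure}

\begin{proposition}\label{prop:pressure}
Let $\brho\in K$, and let $\rho$ be any minimizer of $\frac1{2\tau}W_2^2(\cdot,\brho)+J$ on $K$. Set $\phi=G\rho$ and $v(x)=(x-S(x))/\tau$, where $S$ is the optimal map from $\rho$ to $\brho$. Then $\mu\rho\in H^1(\Omega)$, and there is a unique $p\in H^1_\rho$ such that
$$
\rho v=\rho\na\phi-\mu\na\rho-\na p\qquad\mbox{a.e. in }\Omega .
$$
\end{proposition}

\begin{proof}
\emph{Step 1: A saddle point.} Let $f(r)=\mu(r\log r-r)$. For $(\sigma,\psi)\in K\times Y$, set
$$
L(\sigma,\psi)=\int_\Omega\big(f(\sigma)-\phi\sigma\big)+\frac1\tau\int_\Omega(\psi\sigma+\psi^c\brho).
$$
By (B) and the symmetry of $G$,
$$
\max_{Y}L(\sigma,\cdot)=\Big[\frac1{2\tau}W_2^2(\sigma,\brho)+J(\sigma)\Big]+\frac12\int_\Omega(\sigma-\rho)\,G(\sigma-\rho)-\mu-\frac12\int_\Omega\rho\phi .
$$
Since $G$ is nonnegative, this expression is minimal at $\sigma=\rho$.

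The function $L$ is convex and weakly lower semicontinuous in $\sigma$, and $K$ is weakly compact in $L^2(\Omega)$. It is concave and continuous in $\psi$, since $\psi\mapsto\psi^c(y)$ is a minimum of affine functions and is $1$-Lipschitz for the uniform norm. By (C), there is $\psi\in Y$ such that
$$
\max_YL(\rho,\cdot)=\min_KL(\cdot,\psi).
$$
The number $L(\rho,\psi)$ lies between these two quantities, so it equals both. Set $w=\phi-\psi/\tau\in H^1(\Omega)$. The first equality, together with (B), gives
\begin{equation}\label{eq:w}
\rho\na w=\rho\na\phi-\rho v .
\end{equation}
The second says that $\rho$ minimizes $F(\sigma)=\int_\Omega(f(\sigma)-w\sigma)$ on $K$.

\medskip

\emph{Step 2: A pointwise problem.} The function
$$
m(a)=\inf\Big\{F(\sigma)\,;\ 0\leq\sigma\leq1,\ \int_\Omega\sigma=a\Big\}
$$
is finite and convex on $[0,|\Omega|]$, so it has a subgradient $\ell$ at the interior point $a=1$. Thus $\rho$ minimizes $F(\sigma)-\ell\int_\Omega\sigma$ among all measurable $\sigma:\Omega\to[0,1]$. With $z=w+\ell$, this means that $\rho(x)$ minimizes $r\mapsto f(r)-z(x)r$ on $[0,1]$ for a.e. $x$. Therefore
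$$
\begin{array}{ll}
\rho=e^{\min(z,0)/\mu}&\quad\mbox{if }\mu>0,\\[3pt]
\rho=1\mbox{ in }\{z>0\},\quad \rho=0\mbox{ in }\{z<0\}&\quad\mbox{if }\mu=0 .
\end{array}
$$
In both cases $\mu\rho\in H^1(\Omega)$ and $p:=\max(z,0)$ belongs to $H^1_\rho$. The chain rule gives
$$
\mu\na\rho=\rho\na z\,\chi_{\{z<0\}},\qquad \na p=\rho\na z\,\chi_{\{z>0\}} .
$$
Since $\na z=0$ a.e. in $\{z=0\}$, the sum is $\rho\na z=\rho\na w$, and \eqref{eq:w} yields the equation.

Finally, two such pressures have the same gradient and both vanish in $\{\rho<1\}$, which has measure at least $|\Omega|-1>0$. As $\Omega$ is connected, they coincide.
\end{proof}

\section{A priori estimates}
Let $M=2\big(J(\rho_{in})-\min_KJ\big)$.

\begin{lemma}\label{lem:est}
For all $\tau>0$ and $s,t\geq0$,
\begin{equation}\label{eq:est}
\int_0^\infty\!\!\int_\Omega\rho^\tau|v^\tau|^2\leq M,\qquad W_2^2(\rho^\tau(t),\rho^\tau(s))\leq M(|t-s|+\tau),
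\end{equation}
and, for all $\zeta\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:approx}
\Big|\int_\Omega(\rho^\tau(t)-\rho_{in})\zeta-\int_0^t\!\!\int_\Omega E^\tau\cdot\na\zeta\Big|\leq M\tau\|D^2\zeta\|_\infty+\sqrt{M\tau}\,\|\na\zeta\|_\infty .
\end{equation}
For each $T>0$, the functions $p^\tau$ and $\mu\rho^\tau$ are bounded in $L^2(0,T;H^1(\Omega))$ uniformly in $\tau$.
\end{lemma}

\begin{proof}
Using $\rho^{n-1}$ as a competitor in \eqref{eq:JKO} and summing over $n$, we get
$$
\int_0^\infty\!\!\int_\Omega\rho^\tau|v^\tau|^2=\frac1\tau\sum_{n\geq1}W_2^2(\rho^n,\rho^{n-1})\leq M .
$$
The triangle and Cauchy-Schwarz inequalities then give $W_2^2(\rho^n,\rho^k)\leq M\tau|n-k|$, and \eqref{eq:est} follows.

By Taylor's formula in $\R^d$,
$$
\int_\Omega(\rho^n-\rho^{n-1})\zeta=\int_\Omega(\zeta-\zeta\circ S^n)\rho^n=\tau\int_\Omega\rho^nv^n\cdot\na\zeta+R_n,
$$
with $|R_n|\leq\|D^2\zeta\|_\infty W_2^2(\rho^n,\rho^{n-1})$. We sum over $1\leq n\leq N$, where $t\in[(N-1)\tau,N\tau)$. Since $\int_t^{N\tau}\!\int_\Omega|E^\tau|\leq\sqrt{M\tau}$ by Cauchy-Schwarz, we obtain \eqref{eq:approx}.

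At almost every point we have $p^n=0$ or $\rho^n=1$, so one of $\na p^n$ and $\mu\na\rho^n$ vanishes. Hence \eqref{eq:pn} gives
$$
\int_\Omega\big(|\na p^n|^2+|\mu\na\rho^n|^2\big)=\int_\Omega|\rho^n\na\phi^n-\rho^nv^n|^2\leq2+2\int_\Omega\rho^n|v^n|^2 .
$$
By \eqref{eq:est}, both gradients are bounded in $L^2(\Omega_T)$. Since $0\leq\rho^n\leq1$, it only remains to control the mean value $c_n$ of $p^n$. The pressure vanishes on a set of measure at least $|\Omega|-1$, so Poincar\'e's inequality yields
\[
(|\Omega|-1)\,c_n^2\leq\int_\Omega|p^n-c_n|^2\leq C(\Omega)\int_\Omega|\na p^n|^2 .\qedhere
\]
\end{proof}

\section{Convergence of the scheme: Proof of Theorem \ref{thm:conv}}

\subsection{Passing to the limit}
We write $\tau$ for $\tau_k$. Since $(K,W_2)$ is compact, a diagonal subsequence of $\rho^\tau(t)$ converges for all rational $t\geq0$. By \eqref{eq:est}, the limit extends to a curve $\rho:[0,\infty)\to K$ with $W_2^2(\rho(t),\rho(s))\leq M|t-s|$. Comparing each $t\in[0,T]$ with a point of a finite rational $\delta$-net, we find
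$$
\limsup_{\tau\to0}\ \sup_{t\in[0,T]}W_2(\rho^\tau(t),\rho(t))\leq2\sqrt{M\delta}\qquad\mbox{for all }\delta>0 .
$$
The convergence is thus uniform on $[0,T]$. With $\phi=G\rho$, Lemma \ref{lem:K} and \eqref{eq:G} now give $\phi\in C([0,\infty);H^1(\Omega))$ and
\begin{equation}\label{eq:strong}
\sup_{t\in[0,T]}\|\phi^\tau(t)-\phi(t)\|_{H^1}\leq\sup_{t\in[0,T]}\|\rho^\tau(t)-\rho(t)\|_*\to0 .
\end{equation}
Being bounded, $\rho^\tau$ also converges to $\rho$ weakly-$*$ in $L^\infty(\Omega_T)$. By Lemma \ref{lem:est} and a further diagonal extraction, $\mu\rho^\tau\rightharpoonup\mu\rho$ and $p^\tau\rightharpoonup p\geq0$ in $L^2(0,T;H^1(\Omega))$ for all $T$.

Both nonlinear terms pass to the limit thanks to \eqref{eq:strong}. First, $1-\rho^\tau$ converges strongly in the dual of $L^2(0,T;H^1(\Omega))$, so
$$
\int_{\Omega_T}p(1-\rho)=\lim_{\tau\to0}\int_{\Omega_T}p^\tau(1-\rho^\tau)=0 .
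$$
The integrand is nonnegative, and thus $p(1-\rho)=0$ a.e. Second, $\na\phi^\tau$ converges strongly in $L^2(\Omega_T)$, so \eqref{eq:pn} gives
\begin{equation}\label{eq:E}
E^\tau\rightharpoonup E:=\rho\na\phi-\mu\na\rho-\na p\qquad\mbox{in }L^2(\Omega_T).
\end{equation}

For $\xi\in C_c(\Omega\times(0,\infty);\R^d)$, the first bound in \eqref{eq:est} implies
$$
\Big|\iint E\cdot\xi\Big|^2=\lim_{\tau\to0}\Big|\iint\rho^\tau v^\tau\cdot\xi\Big|^2\leq M\lim_{\tau\to0}\iint\rho^\tau|\xi|^2=M\iint\rho|\xi|^2 .
$$
By the Riesz representation theorem in $L^2(\rho\,dx\,dt)$, we can write $E=\rho v$ with $\int_0^\infty\!\int_\Omega\rho|v|^2\leq M$. Equation \eqref{eq:weak2} follows from the definition of $E$ by an integration by parts.

Finally, we let $\tau\to0$ in \eqref{eq:approx}. Restrictions of functions in $C_c^\infty(\R^d)$ are dense in $H^1(\Omega)$, so
\begin{equation}\label{eq:cont}
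\int_\Omega(\rho(t)-\rho_{in})\zeta=\int_0^t\!\!\int_\Omega E\cdot\na\zeta\qquad\mbox{for all }t\geq0,\ \zeta\in H^1(\Omega).
\end{equation}
In particular $\rho(0)=\rho_{in}$. Given $\zeta$ as in Definition \ref{def:weak}, we use $\pa_t\zeta(\cdot,t)$ as a test function in \eqref{eq:cont} and integrate over $t\in(0,\infty)$. By Fubini's theorem, the result is \eqref{eq:weak1}. Hence $(\rho,p)$ is a weak solution.

\subsection{The energy equality}
Fix $t>0$ and $\eps>0$, and set
$$
J_\eps(\sigma)=\mu\int_\Omega(\sigma+\eps)\log(\sigma+\eps)-\frac12\int_\Omega\sigma\,G\sigma,\qquad u=\mu\log(\rho+\eps)+p-\phi .
$$
Then $u\in L^2(0,t;H^1(\Omega))$. For a.e. $s\in(0,t)$ and all $\sigma\in K$, we have
\begin{equation}\label{eq:sub}
J_\eps(\rho(s))-J_\eps(\sigma)\leq\int_\Omega(\rho(s)-\sigma)\Big(u(s)+\frac{\phi(s)-G\sigma}2\Big).
\end{equation}
Indeed, writing $\rho$ for $\rho(s)$, this is the sum of the three relations
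\begin{align*}
\mu\int_\Omega\big[(\rho+\eps)\log(\rho+\eps)-(\sigma+\eps)\log(\sigma+\eps)\big]&\leq\mu\int_\Omega(\rho-\sigma)\log(\rho+\eps),\\
-\frac12\int_\Omega(\rho\,G\rho-\sigma\,G\sigma)&=-\int_\Omega(\rho-\sigma)\frac{\phi+G\sigma}2,\\
0&\leq\int_\Omega(1-\sigma)p=\int_\Omega(\rho-\sigma)p .
\end{align*}
They follow respectively from convexity and $\int_\Omega(\rho-\sigma)=0$, from the symmetry of $G$, and from $p\in H^1_\rho$.

For the rest of the proof we freeze the solution outside $[0,t]$: we set $(\rho,\phi)(s)=(\rho,\phi)(0)$ for $s<0$, $(\rho,\phi)(s)=(\rho,\phi)(t)$ for $s>t$, and $E(s)=0$ in both cases. As in Lemma \ref{lem:K}, the function $j(s)=J_\eps(\rho(s))$ is bounded and lower semicontinuous. For $0<|h|<t$, define
$$
E_h(s)=\frac1h\int_{s-h}^sE(r)\,dr,\qquad u_h(s)=u(s)+\frac{\phi(s)-\phi(s-h)}2 .
$$
As $h\to0$, we have $E_h\to E$ and $\na u_h\to\na u$ strongly in $L^2(\Omega_t)$. Taking $\sigma=\rho(s-h)$ in \eqref{eq:sub} and using \eqref{eq:cont} with $\zeta=u_h(s)$, we get
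$$
j(s)-j(s-h)\leq h\int_\Omega E_h(s)\cdot\na u_h(s)\qquad\mbox{for a.e. }s\in(0,t).
$$
We integrate over $(0,t)$ and divide by $|h|$:
\begin{align*}
\frac1h\int_{t-h}^tj(s)\,ds-j(0)&\leq\int_{\Omega_t}E_h\cdot\na u_h&&\mbox{if }h>0,\\
\frac1{|h|}\int_0^{|h|}j(s)\,ds-j(t)&\leq-\int_{\Omega_t}E_h\cdot\na u_h&&\mbox{if }h<0 .
\end{align*}
By lower semicontinuity, the lower limits of the left hand sides as $h\to0$ are at least $j(t)-j(0)$ and $j(0)-j(t)$ respectively. Therefore
\begin{equation}\label{eq:chain}
J_\eps(\rho(t))-J_\eps(\rho_{in})=\int_{\Omega_t}\rho v\cdot\na u .
\end{equation}

It remains to let $\eps\to0$. The left hand side of \eqref{eq:chain} tends to $J(\rho(t))-J(\rho_{in})$. Since $\na p=\rho\na p$, the definition of $E=\rho v$ in \eqref{eq:E} reads $\mu\na\rho=\rho(\na\phi-\na p-v)$. It follows that
$$
\rho v\cdot\na u=-\rho|v|^2-\frac\eps{\rho+\eps}\,\rho v\cdot(\na\phi-\na p-v).
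$$
The last term tends to zero a.e. and is dominated by $\rho|v|\,|\na\phi-\na p-v|\in L^1(\Omega_t)$. The right hand side of \eqref{eq:chain} thus tends to $-\int_{\Omega_t}\rho|v|^2$. This proves \eqref{eq:energy} and completes the proof of Theorem \ref{thm:conv}. \qed

\end{document}
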